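\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Act}{\mathfrak{G}}
\newcommand{\Noi}{\mathfrak{N}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Stochastic Hamilton--Pontryagin Principle\\ under Optimal Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when the critical points of the stochastic
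Hamilton--Pontryagin action on a manifold coincide with the solutions of the
equations of motion. The main result is that, for Wiener noise and any $C^1$
Lagrangian, they coincide almost surely if the noise potentials are of class
$C^{1,1/2}$. No weaker modulus of continuity suffices: beyond this class both
implications fail, already for a particle on the line. For an arbitrary locally
integrable noise path, the paper gives a necessary and sufficient condition in
each H\"older class. For adapted curves and any semimartingale noise, critical
points are It\^o solutions as soon as the potentials are $C^1$, and the optimal
modulus for the converse is $o((\log\log 1/r)^{-1/2})$. As an application, a
sample-wise principle is obtained for momentum-dependent noise with $C^2$
Hamiltonians.
\end{abstract}

\section{Introduction}

The variational description of randomly forced mechanical systems goes back to
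\citet{Bi}, who showed that their trajectories make a random action stationary.
\citet{BO} proved an equivalence on manifolds and based their stochastic
variational integrators on it. Their main theorem concerns the
Hamilton--Pontryagin (HP) action
\begin{equation}\label{action}
\Act(q,v,p)=\int_a^b\Big[\Lag(q,v)\,dt+\sum_{i=1}^m\gamma_i(q)\circ dW_i
+\langle p,\dot q-v\rangle\,dt\Big].
\end{equation}
It states that, almost surely, a curve is a critical point of $\Act$ if and only if
\begin{equation}\label{shp}
dq=v\,dt,\qquad
dp=\frac{\partial\Lag}{\partial q}\,dt
 +\sum_{i=1}^m\frac{\partial\gamma_i}{\partial q}\circ dW_i,\qquad
p=\frac{\partial\Lag}{\partial v}.
\end{equation}
There $W$ is a Wiener process, and $\Lag$ and the $\gamma_i$ are $C^2$ with
globally Lipschitz first derivatives. Yet \eqref{shp} involves only first
derivatives. Our goal is to find the hypotheses that the equivalence actually needs.

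\paragraph{Stochastic Variational Principles}
Related work has mainly enlarged the class of noises. \citet{LO} characterize
Hamiltonian semimartingales on exact symplectic manifolds by an action
principle, up to exit times from compact sets. Semimartingale-driven principles
were developed by \citet{SC} and \citet{ST}. \citet{Sa} proves the HP principle
for arbitrary continuous semimartingales, using semimartingale variations.
\citet{WCD} consider L\'evy noise. Pathwise principles for geometric rough
paths are due to \citet{CHLN} and, for $\alpha$-H\"older drivers with
$\alpha>1/3$ on a vector space, to \citet{HL}. The closest of these results,
those of \citet{LO}, \citet{Sa} and \citet{HL}, assume smooth data. We know of
no earlier necessary condition for the equivalence.

\paragraph{Main Results}
Write $\gamma\in C^{1,\rho}$ if the derivative of $\gamma$ locally has modulus
of continuity $O(\rho)$. For the action \eqref{action} the manifold is
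arbitrary, the Lagrangian is only $C^1$, and no growth or nondegeneracy
condition is imposed.

\begin{itemize}
\item For Wiener noise, the equivalence holds almost surely for each system with
potentials in $C^{1,\rho}$ if and only if $\rho(r)=O(\sqrt r)$. Otherwise both
implications fail. One null set serves all such systems if and only if
$\rho(r)=o(\sqrt r)$. This is the main result (Theorem~\ref{thm:wiener}). The
endpoint class $C^{1,1/2}$ lies outside the range of Young integration.

\item For any locally integrable noise path, the equivalence holds for all
$C^{1,\beta}$ potentials if and only if the local $L^1$ modulus of continuity of
the path is $o(h^{1-\beta})$ (Theorem~\ref{thm:path}). In particular, $C^{1,1}$
potentials allow every noise path, however rough or discontinuous.

\item For adapted curves and any semimartingale noise, with or without jumps,
critical points are It\^o solutions whenever the potentials are $C^1$. The
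converse holds throughout $C^{1,\rho}$ if and only if
$\rho(r)^2\log\log(1/r)\to0$ (Theorem~\ref{thm:adapted}).

\item For the momentum-dependent noise of \citet{LO} and \citet{Sa}, $C^2$
Hamiltonians suffice, and criticality can be understood sample by sample, as the
vanishing of a Fr\'echet derivative (Theorem~\ref{thm:ham}). This last result
concerns semimartingale curves only, and we do not claim that $C^2$ is optimal.
\end{itemize}

Several tools are borrowed. Defining a white-noise action by integration by
parts is familiar from \citet{EKMS}. The pathwise Stratonovich integral is
defined by the symmetric regularization of \citet{RV}. Uniform estimates come
from the entropy method of \citet{Du}; see \citet{CW} for sharp bounds of this
kind for stochastic integrals with a parameter. \citet{Da} showed, for
uniqueness of rough differential equations, that regularity thresholds depend on
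whether the coefficients are chosen before or after the Brownian path. The same
distinction appears here. Our main counterexample corrects a defect by ever
faster oscillations, in the manner of \citet{Na}.

\paragraph{Organization of the Paper}
In \S\ref{sec:hp} the action and the equations are defined for irregular data,
and the equivalence is reduced to one estimate. That estimate is studied for a
fixed noise path in \S\ref{sec:path}, for Wiener noise in \S\ref{sec:wiener},
and along adapted curves in \S\ref{sec:adapted}. Momentum-dependent noise is
treated in \S\ref{sec:ham}.

\section{Stochastic HP Mechanics with Irregular Data}\label{sec:hp}

\paragraph{Systems}
A {\bfi system} consists of a smooth finite-dimensional manifold $Q$, a
Lagrangian $\Lag\in C^1(TQ)$ and potentials $\gamma_1,\dots,\gamma_m\in C^1(Q)$.
A {\bfi noise path} is a locally integrable function $W:\R\to\R^m$. Sums over
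$i$ are suppressed.

A {\bfi modulus} is a continuous, concave, nondecreasing function $\rho$ on
$[0,\infty)$ that vanishes only at $0$. Thus $\rho(r)/r$ is nonincreasing. A
system is {\bfi of class $C^{1,\rho}$} if locally
$|D\gamma_i(x)-D\gamma_i(y)|\le C\rho(|x-y|)$. We write $C^{1,\beta}$ when
$\rho(r)=r^\beta$. On a compact set every continuous function admits some modulus.

Realize $Q$ as a closed submanifold of $\R^N$, and identify covectors with
vectors by the induced metric. Let $\pr$ be the nearest-point projection, and
let $\Pi(x)=D\pr(x)$ for $x\in Q$. Extend $\gamma$ to $\R^N$, within its
regularity class, so that $\gamma=\gamma\circ\pr$ near $Q$. For a Lipschitz
curve put $\|\eta\|=\|\eta\|_\infty+\|\dot\eta\|_\infty$. Let $V$ be the Banach
space of Lipschitz curves $[a,b]\to\R^N$ that vanish at $a$ and $b$.

\paragraph{Critical Points and Solutions}
For Lipschitz $g$ define $\int_a^b g\,dW=gW|_a^b-\int_a^b\dot gW\,dt$.

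\begin{definition}
The {\bfi path space} consists of the curves
$c=(q,v,p):[a,b]\to TQ\oplus T^*Q$ with $q$ Lipschitz and $v,p$ essentially
bounded. The {\bfi action} is $\Act=\Act_0+\Noi$, where
\[
\Act_0(c)=\int_a^b\big[\Lag(q,v)+\langle p,\dot q-v\rangle\big]dt,\qquad
\Noi(q)=\int_a^b\gamma(q)\,dW .
\]
A {\bfi variation} of $c$ is a family $c_\epsilon$ in path space with $c_0=c$
that keeps $q(a),q(b)$ fixed and is differentiable at $\epsilon=0$ in
$W^{1,\infty}\times L^\infty\times L^\infty$. The curve $c$ is {\bfi critical}
if $(\Act(c_\epsilon)-\Act(c))/\epsilon\to0$ for every variation.
\end{definition}

Put $W^h(t)=\frac1{2h}\int_{t-h}^{t+h}W(s)\,ds$, so that
$\dot W^h(t)=(W(t+h)-W(t-h))/2h$.

\begin{definition}\label{def:sol}
The curve $c$ is a {\bfi solution} of \eqref{shp} if the {\bfi constraints}
$\dot q=v$ and $p=\partial\Lag/\partial v$ hold a.e., and
\begin{equation}\label{weak}
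\int_I\Big(\frac{\partial\Lag}{\partial q}\cdot\eta+p\cdot\dot\eta\Big)dt
+\lim_{h\downarrow0}\int_I\frac{\partial\gamma}{\partial q}\cdot\eta\;\dot W^h\,dt=0
\end{equation}
for every compact interval $I\subset[a,b]$ that $q$ maps into a chart and every
Lipschitz $\eta$ vanishing on $\partial I$. We say that {\bfi the principle
holds} if the critical curves are exactly the solutions.
\end{definition}

If $\gamma\in C^{1,1}$, the limit in \eqref{weak} is
$\int_I\partial_q\gamma\cdot\eta\,dW$, and by the du Bois-Reymond lemma
\eqref{weak} is the usual integrated form of \eqref{shp}. The path space of
\citet{BO} has $q\in C^1$ and $v,p\in C^0$. All results below hold for that
space too, with $C^1$ test functions and the same proofs. All our
counterexamples lie in it.

\paragraph{Reduction to One Estimate}
The functional $\Act_0$ is differentiable along every variation. On a time
interval mapped into a chart, its first variation is the integral of
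\[
\frac{\partial\Lag}{\partial q}\cdot\delta q+p\cdot\frac{d}{dt}\delta q
+\Big(\frac{\partial\Lag}{\partial v}-p\Big)\cdot\delta v+\delta p\cdot(\dot q-v).
\]
Variations that fix $q$ do not change $\Noi$. Hence critical curves satisfy the
constraints. When the constraints hold, the first variation of $\Act_0$ is a
bounded linear functional $\ell(\delta q)$. Extend it to $V$ by
$\ell(\eta)=\ell(\Pi(q)\eta)$, and set
\begin{equation}\label{Lambda}
\Lambda_h(\eta)=\int_a^bD\gamma(q)\eta\;\dot W^h\,dt .
\end{equation}
Since $D\gamma(q)=D\gamma(q)\Pi(q)$, a partition of unity in time shows that
\eqref{weak} is equivalent to
\begin{equation}\label{global}
\ell(\eta)+\lim_{h\downarrow0}\Lambda_h(\eta)=0\qquad\text{for all }\eta\in V.
\end{equation}

\begin{lemma}\label{lem:red}
Fix $c=(q,v,p)$. Let $\Lambda_h$ be any bounded linear functionals on $V$ such
that, uniformly on bounded subsets of $V$,
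\begin{equation}\label{star}
E_h(q,\eta):=\frac{\Noi(q+h\eta)-\Noi(q)}{h}-\Lambda_h(\eta)\longrightarrow0
\qquad(h\downarrow0).
\end{equation}
Then $c$ is critical if and only if it satisfies the constraints and
\eqref{global}. The same is true if $h$, and $|\epsilon|$ in the definition of
criticality, are restricted to one sequence tending to $0$.
\end{lemma}

\begin{proof}
Let $c$ be critical and $\eta\in V$. Take $q_\epsilon=\pr(q+\epsilon\eta)$,
$v_\epsilon=\Pi(q_\epsilon)v$ and $p_\epsilon=\Pi(q_\epsilon)p$. Then
$\Noi(q_\epsilon)=\Noi(q+\epsilon\eta)$, so the quotient in \eqref{star} tends
to $-\ell(\eta)$. This gives \eqref{global}.

Conversely, any variation has $q_\epsilon=q+\epsilon\eta_\epsilon$ with
$\eta_\epsilon\to\delta q$ in $V$. Applying \eqref{star} to $\pm\eta_\epsilon$ gives
\[
(\Noi(q_\epsilon)-\Noi(q))/\epsilon=\Lambda_{|\epsilon|}(\eta_\epsilon)+o(1).
\]
By \eqref{global} and the Banach--Steinhaus theorem, the functionals
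$\Lambda_{|\epsilon|}$ are uniformly bounded along any sequence $\epsilon\to0$.
The right side therefore tends to $-\ell(\delta q)$.
\end{proof}

In \S\ref{sec:path} and \S\ref{sec:wiener}, $\Lambda_h$ is given by
\eqref{Lambda}. Put $g=(\gamma(q+h\eta)-\gamma(q))/h$, which vanishes at $a$ and
$b$. Splitting $W=W^h+(W-W^h)$ and integrating by parts gives
\begin{align}
E_h(q,\eta)&=\int_a^b\big(g-D\gamma(q)\eta\big)\dot W^h\,dt
 -\int_a^b\dot g\,(W-W^h)\,dt,\label{split}\\
\dot g&=h^{-1}\big(D\gamma(q+h\eta)-D\gamma(q)\big)\dot q
 +D\gamma(q+h\eta)\dot\eta.\label{gdot}
\end{align}

\section{The Principle for an Arbitrary Noise Path}\label{sec:path}

For a compact interval $J$ define
\[
\mu_J(h)=\sup_{|s|\le h}\int_J|W(t+s)-W(t)|\,dt .
\]

\begin{theorem}[\textbf{Pathwise HP Principle}]\label{thm:path}
Let $W$ be a noise path.
\begin{enumerate}
\item[(a)] If $\rho(h)\mu_{[a,b]}(h)=o(h)$, the principle holds on $[a,b]$ for
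every system of class $C^{1,\rho}$.
\item[(b)] Let $0<\beta\le1$. The principle holds on all intervals for all
systems of class $C^{1,\beta}$ if and only if $\mu_J(h)=o(h^{1-\beta})$ for
every $J$. For $\beta=1$ this is true of every $W$.
\item[(c)] The principle holds on all intervals for all systems if and only if
$\mu_J(h)=O(h)$ for every $J$, that is, $W$ agrees a.e.\ with a function of
locally bounded variation.
\end{enumerate}
\end{theorem}

Necessity rests on the following example, which is used again in
\S\ref{sec:adapted}.

\begin{lemma}\label{lem:strips}
Let $0<r_{k+1}\le r_k/4$. Let $g_k\in C^2(\R)$ be supported in a fixed compact
subset of $(a,b)$, with $|g_k^{(j)}|\le Cr_k^{-j}$ for $j=0,1,2$. Take $Q=\R^2$,
$\Lag=|v|^2/2$, $m=1$, and the curve $q(t)=(t,0)$, $v=p=(1,0)$. There are a
potential $\gamma\in C^{1,\rho}$ with $D\gamma(q)\equiv0$ and a variation such
that, for every noise path,
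\[
\frac{\Act(c_{r_k})-\Act(c)}{r_k}=\rho(r_k)\int_a^bg_k\,dW\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
Choose a smooth $\chi$ supported in $(1/2,2)$ with $\chi(1)=1$, and set
\[
\gamma(x,y)=\sum_kr_k\rho(r_k)\,\chi(y/r_k)\,g_k(x).
\]
The summands have disjoint supports. The $k$th has gradient $O(\rho(r_k))$ and
Hessian $O(\rho(r_k)/r_k)$. Over a distance $d$ its gradient thus changes by at
most $C\rho(r_k)\min(1,d/r_k)\le C\rho(d)$. Hence $\gamma\in C^{1,\rho}$, and
$\gamma$ and $D\gamma$ vanish on $y=0$. Let $\zeta$ be smooth, zero at $a$ and
$b$, and equal to $1$ on the supports of the $g_k$. The variation
$q_\epsilon=(t,\epsilon\zeta(t))$, $v_\epsilon=p_\epsilon=(1,0)$ leaves $\Act_0$
constant and gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
For bounded $\|\eta\|$ we have $|g-D\gamma(q)\eta|\le C\rho(h)$, and
$|\dot g|\le C\rho(h)/h$ by \eqref{gdot}. Also
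$\|\dot W^h\|_{L^1}\le\mu_{[a,b]}(h)/h$ and $\|W-W^h\|_{L^1}\le\mu_{[a,b]}(h)$.
So \eqref{split} gives $|E_h|\le C\rho(h)\mu_{[a,b]}(h)/h$, and
Lemma~\ref{lem:red} proves (a). Sufficiency in (b) and (c) follows. The last
sentence of (b) is continuity of translation in $L^1$.

For necessity we may take $m=1$, by setting the other potentials to zero. Let
$\kappa$ be a smooth even probability density supported in $[-1,1]$. Put
$\kappa_h=h^{-1}\kappa(\cdot/h)$ and $\nu_J(h)=\int_J|(W*\kappa_h)'|\,dt$. The function
\[
g=\big(1_J\sgn(W*\kappa_h)'\big)*\kappa_h
\]
satisfies $|g^{(j)}|\le Ch^{-j}$ for $j\le2$, and $\int g\,dW=\nu_J(h)$. The
curve in Lemma~\ref{lem:strips} is a solution. So if the principle holds on
$[a,b]$ for all systems of class $C^{1,\rho}$, then
\begin{equation}\label{nec}
\rho(h)\,\nu_J(h)\to0\qquad\text{for every compact }J\subset(a,b).
\end{equation}

It remains to compare $\mu$ with $\nu$. Let $J'$ contain $J$ in its interior.
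For small $s$ and $h$,
\begin{align}
\mu_J(s)&\le2\|W-W*\kappa_h\|_{L^1(J')}+s\,\nu_{J'}(h),\label{cmp1}\\
\|W-W*\kappa_h\|_{L^1(J)}&\le3\sum_{j\ge0}2^{-j}h\,\nu_{J'}(2^{-j}h).\label{cmp2}
\end{align}
The first is the triangle inequality. For the second, compare both $W*\kappa_h$
and $W*\kappa_{h/2}$ with $W*\kappa_h*\kappa_{h/2}$. This bounds their distance
by $\frac h2\nu_{J'}(h)+h\nu_{J'}(h/2)$, and we sum over dyadic scales.

If $\beta<1$, \eqref{nec} gives $\nu_J(h)=o(h^{-\beta})$ for all $J$. Then
\eqref{cmp1} and \eqref{cmp2} give $\mu_J(h)=o(h^{1-\beta})$, which proves (b).
In (c), suppose that $\nu_J(r_k)\ge2^k$ for some $r_k\to0$. The modulus
$\rho(r)=\sum_k2^{-k}\min(1,r/r_k)$ would violate \eqref{nec}. So each $\nu_J$
is bounded near $0$, and $\mu_J(h)=O(h)$.
\end{proof}

\section{The Principle for Wiener Noise}\label{sec:wiener}

In this section $W$ is a Wiener process on $\R$. The curves are not assumed to
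be adapted.

\begin{theorem}[\textbf{Optimal Stochastic HP Principle}]\label{thm:wiener}
Let $\rho$ be a modulus.
\begin{enumerate}
\item[(a)] For each system of class $C^{1,1/2}$ the principle holds almost
surely: outside one null set, a curve is critical if and only if it solves
\eqref{shp}.
\item[(b)] Suppose that $\rho(r)$ is not $O(\sqrt r)$ as $r\to0$. Take $Q=\R$,
$\Lag=v^2/2$, $m=1$ and $[a,b]=[0,1]$. There is a deterministic
$\gamma\in C^{1,\rho}$ for which, almost surely, some solution is not critical
and some critical curve is not a solution.
\item[(c)] The principle holds almost surely for all systems of class
$C^{1,\rho}$ at once if and only if $\rho(r)=o(\sqrt r)$.
\end{enumerate}
\end{theorem}

We use that $W$ is a.s.\ locally $2/5$-H\"older. We also use the following
known fact \citep{Ws}: almost surely, for every $J$ and for $j=1,2$,
\begin{equation}\label{wsch}
|s|^{-j/2}\int_J|W(t+s)-W(t)|^j\,dt\longrightarrow|J|\,\E|W(1)-W(0)|^j
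\qquad(s\to0).
\end{equation}
Indeed, the left side has the stated mean and variance $O(|s|)$. This gives
convergence along $s=\pm n^{-2}$, and H\"older continuity fills the gaps.

\begin{proof}[Proof of (c)]
By \eqref{wsch}, $\mu_J(h)\sim c|J|\sqrt h$ with $c>0$. So sufficiency follows
from Theorem~\ref{thm:path}(a). In \eqref{cmp1} the first term on the right is
at most $2\mu_{J'}(h)$. Taking $s=Kh$ with $K$ large gives
$\nu_{J'}(h)\ge c'h^{-1/2}$ for all small $h$, with $c'>0$. Now \eqref{nec}
forces $\rho(h)=o(\sqrt h)$.
\end{proof}

\paragraph{The Endpoint Class}
For $\gamma\in C^{1,1/2}$, the argument of \S\ref{sec:path} gives only
$E_h=O(1)$. The improvement comes from a counting argument. At scale $h$ a fixed
Lipschitz curve can be described with $o(1/h)$ bits, whereas a correlation of
order one with the noise has probability $e^{-c/h}$.

\begin{proof}[Proof of (a)]
We show that a.s.\ \eqref{star} holds for every Lipschitz $q$. The quantity
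$E_h$ is additive in $i$ and involves $\gamma$ only on a bounded set. Using
countably many cutoffs, we may assume that $m=1$ and that $D\gamma$ is bounded
and globally $1/2$-H\"older. Fix an integer $R$ and consider
$\|q\|,\|\eta\|\le R$.

\emph{Step 1: rescaling.} For $|y|\le R$ put
\[
B_h(x,y)=h^{-1/2}\big(D\gamma(x+hy)-D\gamma(x)\big),\qquad
A_h(x,y)=\int_0^1B_h(x,sy)\,y\,ds .
\]
Both are bounded uniformly in $h$, and for $F=A_h$ or $B_h$,
\begin{equation}\label{equi}
|F(x,y)-F(x',y')|^2\le C\big(|x-x'|/h+|y-y'|\big).
\end{equation}
Put $u_h=\sqrt h\,\dot W^h$ and $w_h=(W-W^h)/\sqrt h$. By \eqref{wsch}, both are
a.s.\ bounded in $L^2[a,b]$ as $h\to0$. By \eqref{split} and \eqref{gdot},
$E_h(q,\eta)=T_h(q,\eta,\dot q)+O(\sqrt h)$, where
\[
T_h(q,\eta,\phi)=\int_a^b\big[A_h(q,\eta)\,u_h-B_h(q,\eta)\phi\,w_h\big]dt .
\]
The processes $u_h$ and $w_h$ are convolutions of white noise with kernels of
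$L^1$ norm at most $\sqrt h$. So for deterministic arguments with
$|\eta|,|\phi|\le R$, the variable $T_h$ is a centered Gaussian of variance at
most $C_0h$. The constant $C_0$ depends only on $\gamma$, $R$ and $b-a$.

\emph{Step 2: a union bound.} Fix a rational $\delta\in(0,1)$. Fix $\phi$ in a
countable $L^2$-dense subset of $\{|\phi|\le R\}$. Let $\mathcal Y$ be a finite
$\delta$-net, in the uniform norm, of the ball of radius $R$ in $V$.

For an integer $K$, divide $[a,b]$ into $M=\lceil(b-a)/(Kh)\rceil$ equal
intervals. Let $q^h$ be the piecewise linear curve whose nodal values are those
of $q$ rounded to the lattice $\delta h\mathbb Z^N$. Let $\mathcal Q_h$ be the
set of all $q^h$ with $\|q\|\le R$. Counting the first value and the successive
increments gives
\[
|\mathcal Q_h|\le\big(C/(\delta h)\big)^N(CK/\delta)^{NM}.
\]
Since $K^{-1}\log K\to0$, we can fix $K=K(\delta)$ so that
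$|\mathcal Q_h|\le\exp(\delta^2/(4C_0h))$ for small $h$. Then
\[
\Prob\Big(\max_{\bar q\in\mathcal Q_h,\ \bar\eta\in\mathcal Y}
|T_h(\bar q,\bar\eta,\phi)|>\delta\Big)\le2|\mathcal Y|\,e^{-\delta^2/(4C_0h)} .
\]
This is summable along $h_n=n^{-1/2}$. So almost surely, for every $\delta$ and
$\phi$, the maximum is at most $\delta$ at $h=h_n$ for all large $n$.

\emph{Step 3: approximation.} Fix such a sample point, a curve $q$ and $\delta$.
Choose $\phi$ with $\|\dot q-\phi\|_{L^2}\le\delta$. Linear interpolation with
mesh $H$ has $L^1$ error at most $2H\|\dot q\|_{L^1}$, and error $O(H^2)$ on
smooth curves. By density in $W^{1,1}$, the error for our fixed $q$ is $o(H)$.
Hence $\|q-q^h\|_{L^1}\le C\delta h$ for small $h$.

Given $\eta$, take $\bar\eta\in\mathcal Y$ within $\delta$ of it. By
\eqref{equi} and the Cauchy--Schwarz inequality,
\[
|T_h(q,\eta,\dot q)-T_h(q^h,\bar\eta,\phi)|
\le C\sqrt\delta\,\big(\|u_h\|_{L^2}+\|w_h\|_{L^2}\big),
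\]
with $C$ independent of $\delta$. Letting $n\to\infty$ and then $\delta\to0$
gives $\sup_\eta|E_{h_n}(q,\eta)|\to0$.

\emph{Step 4: all step sizes.} For $h_{n+1}\le h\le h_n$ we have
$h_n-h=O(h^3)$. H\"older continuity then gives
$\|\dot W^h-\dot W^{h_n}\|_\infty=O(h^{1/5})$. The identity
\[
E_h(q,\eta)=\frac{h_n}{h}E_{h_n}\Big(q,\frac h{h_n}\eta\Big)
+(\Lambda_{h_n}-\Lambda_h)(\eta)
\]
now yields \eqref{star}.
\end{proof}

\paragraph{A Resonant Potential}
We turn to (b). The potential is a lacunary sine series. The curves are built
one scale at a time, and at each scale the phase of the curve is chosen to
correlate with the noise.

Let $r_0=1/2$, and let $r_1>r_2>\cdots$ be powers of $2$, to be chosen below.
Put $\tau_k=8^kr_k$. We require
\begin{equation}\label{scales}
\sqrt{\tau_k}\le2^{-k}\rho(r_k),\qquad\sqrt{\tau_k}\le r_{k-1}^7 .
\end{equation}
Since $\limsup\rho(r)/\sqrt r=\infty$, there are arbitrarily small such $r_k$.
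Put $\lambda_k=1$ for odd $k$ and $\lambda_k=1/k$ for even $k$, and define
\[
\gamma(x)=\sum_{k\ge1}\lambda_k\sqrt{\tau_k}\,r_k\sin(x/r_k).
\]
Over a distance $d$, $\gamma'$ changes by at most
$\sum_k2^{-k}\rho(r_k)\min(2,d/r_k)\le2\rho(d)$. So $\gamma\in C^{1,\rho}$.

Divide $[0,1]$ into the {\bfi blocks} $I_j=[j\tau_k,(j+1)\tau_k]$ of level $k$.
The {\bfi plateau} of a block is obtained by removing length $2^{k-1}r_k$ from
each end. It has relative length $1-4^{-k}$. Let $\phi_{k,j}$ be a smooth
function with values in $[0,1]$, supported in the interior of $I_j$, equal to
$1$ on the plateau, and with $|\dot\phi_{k,j}|\le4\cdot2^{-k}/r_k$. Start from
$x_0=0$. A {\bfi successor} of $x_{k-1}$ is a curve
\[
x_k=x_{k-1}+\frac\pi2r_k\sum_j\sigma_j\phi_{k,j},\qquad\sigma_j\in\{0,1,2,3\}.
\]
The possible curves $x_k$ form a finite deterministic set $\mathcal X_k$. We have
$\|\dot x_k-\dot x_{k-1}\|_\infty\le6\pi2^{-k}$. So every chain of successors
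converges in $C^1$, and its limit $x$ satisfies $\|x-x_k\|_\infty\le Cr_{k+1}$.

Let $G_k$ be the set of times that lie in a plateau at each level $1,\dots,k$,
with $G_0=[0,1]$. The set $G_{k-1}$ is a union of blocks of level $k$, and on it
$x_{k-1}/r_k\in2\pi\mathbb Z$. The set $G=\bigcap_kG_k$ has measure at least
$2/3$. Define
\begin{gather*}
M(t)=\sqrt{2/\pi}\;|G\cap[0,t]|,\\
Z_k[x](t)=\sqrt{\tau_k}\int_0^te^{\ii x/r_k}\,dW,\qquad
Z_k^h[x](t)=\sqrt{\tau_k}\int_0^te^{\ii x/r_k}\,\dot W^h\,ds,
\end{gather*}
and write $Z_k^0=Z_k$. All estimates below are uniform in $t\in[0,1]$.

\begin{lemma}\label{lem:succ}
The $r_k$ can be chosen so that almost surely, for all large $k$, the following
holds. Every $x_k\in\mathcal X_k$ satisfies $|Z_k^h[x_k]|\le5$ for $0\le h\le1$.
Every $x_{k-1}\in\mathcal X_{k-1}$ has successors $x_k$ of each of these types,
with absolute constants in the error terms:
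\begin{enumerate}
\item[(T0)] $\re Z_k[x_k]=F+O(2^{-k})$, for any prescribed $\frac13$-Lipschitz
$F$ with $F(0)=0$;
\item[(T1)] $Z_k[x_k]=\ii M+O(2^{-k})$, and $\re Z_k^h[x_k]=O(2^{-k})$ for
$0\le h\le1$;
\item[(T2)] $Z_k[x_k]=O(2^{-k})$, and $Z_k^{\tau_k}[x_k]=M/4+O(2^{-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and $r_1,\dots,r_{k-1}$, and write $r=r_k$, $\tau=\tau_k$. We show that
the assertions at level $k$ hold with probability tending to $1$ as $r\to0$; we
call such events \emph{likely}. Choosing $r_k$ to satisfy \eqref{scales} with
failure probability at most $2^{-k}$, and applying the Borel--Cantelli lemma,
then proves the lemma. Note that the finite set $\mathcal X_{k-1}$ does not
depend on $r$.

\emph{Upper bounds.} For $g$ of bounded variation put
\[
[g]=\sqrt\tau\sup_{0\le t\le1,\ |s|\le1}\Big|\int_0^tg(u)\,dW(u+s)\Big| .
\]
Since $W^h$ is an average of translates of $W$, this dominates
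$\sqrt\tau\,|\int_0^tg\dot W^h|$ for $h\le1$.

Fix $\alpha,\theta>0$. Consider a deterministic family of at most
$e^{\theta/\tau}$ complex functions with $|g|\le2$, total variation at most
$r^{-2}$, and $\|g\|_{L^2}\le\alpha$. Then it is likely that
$[g]\le3\alpha\sqrt\theta$ for the whole family. Indeed, for fixed $g,s,t$, the
real and imaginary parts of the scaled integral are Gaussian with variance at
most $\alpha^2\tau$. Each exceeds $2\alpha\sqrt\theta$ in modulus with
probability at most $2e^{-2\theta/\tau}$. Take a union bound over the family and
over a grid of mesh $r^9$ in $(s,t)$. By integration by parts and
$1/3$-H\"older continuity of $W$, leaving the grid costs $O(r)$.

Let $s_\sigma$ be the step function equal to $\ii^{\sigma_j}$ on $I_j$. There
are at most $|\mathcal X_{k-1}|\,4^{1/\tau}\le e^{2/\tau}$ choices of
$(x_{k-1},\sigma)$. So it is likely that, for all of them,
\begin{equation}\label{three}
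[e^{\ii x_k/r}]\le5,\qquad
[1_{G_{k-1}^c}e^{\ii x_{k-1}/r}]\le3\cdot2^{-k},\qquad
[1_{G_{k-1}}(e^{\ii x_k/r}-s_\sigma)]\le9\cdot2^{-k}.
\end{equation}
Here we took $(\alpha,\theta)=(1,2)$, $(1,4^{-k})$ and $(2\cdot2^{-k},2)$
respectively. The second family does not depend on $\sigma$, and the functions
in the third vanish on $G_k$. The first bound proves the first assertion.

We will also use a law of large numbers. Suppose that $1/\tau$ random variables
have variances $O(\tau^2)$ and are independent within each residue class of the
index modulo $3$. By Kolmogorov's inequality, their partial sums are uniformly
close to their means with probability tending to $1$.

\emph{Types (T1) and (T2).} Take $\sigma_j=0$ outside $G_{k-1}$. By
\eqref{three}, we may replace $e^{\ii x_k/r}$ by $1_{G_{k-1}}s_\sigma$ in every
$Z_k^h$, with error $O(2^{-k})$. Let $\Delta_j$ be the increment of $W$ over
$I_j$. It is likely that an incomplete block contributes less than $2^{-k}$ to
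the sums below, and $|G_{k-1}\setminus G|=O(4^{-k})$.

For (T1) choose $\ii^{\sigma_j}=\ii\sgn\Delta_j$ on $G_{k-1}$. Then $s_\sigma$
is imaginary there, which gives the bound on $\re Z_k^h$. Block $j$ contributes
$\ii\sqrt\tau\,|\Delta_j|$ to $Z_k$, with mean $\ii\sqrt{2/\pi}\,\tau$. The law
of large numbers gives (T1).

For (T2) choose $\ii^{\sigma_j}=\sgn\Delta_{j-1}$ on $G_{k-1}$. Block $j$
contributes $\sqrt\tau\,\Delta_j\sgn\Delta_{j-1}$ to $Z_k$, with mean zero. It
contributes $\sqrt\tau\,\sgn\Delta_{j-1}\int_{I_j}\dot W^\tau$ to $Z_k^\tau$.
The covariance of $\int_{I_j}\dot W^\tau$ and $\Delta_{j-1}$ is $\tau/4$, so
this contribution has mean $\frac14\sqrt{2/\pi}\,\tau$. The law of large numbers
gives (T2).

\emph{Type (T0).} Fix $x_{k-1}$. For $\sigma\in\{0,1,2,3\}$ put
\[
\xi_{j,\sigma}=\sqrt\tau\int_{I_j}
\cos\Big(\frac{x_{k-1}}r+\frac\pi2\sigma\phi_{k,j}\Big)dW .
\]
On the plateau, the integrands for $\sigma=0,2$ differ by $2\cos(x_{k-1}/r)$,
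and those for $\sigma=3,1$ differ by $2\sin(x_{k-1}/r)$. So the variances of
$\xi_{j,0}-\xi_{j,2}$ and $\xi_{j,3}-\xi_{j,1}$ add up to at least $3\tau^2$.
For centered variables $\E\max(\xi,\xi')=\frac12\E|\xi-\xi'|$. Hence
$\E\max_\sigma\xi_{j,\sigma}\ge\tau/3$, and by symmetry
$\E\min_\sigma\xi_{j,\sigma}\le-\tau/3$.

It is therefore likely that, on every run of consecutive blocks of total length
$L$,
\[
\sum_j\max_\sigma\xi_{j,\sigma}\ge L/3-2^{-k},\qquad
\sum_j\min_\sigma\xi_{j,\sigma}\le-L/3+2^{-k}.
\]
By Doob's inequality for fourth moments, it is also likely that each of these
integrals, stopped anywhere in its block, is at most $2^{-k}-\tau$ in modulus.

Now choose the $\sigma_j$ from left to right. Take the maximizing value if
$\re Z_k-F\le0$ at the start of the block, and the minimizing value otherwise.
Within one block $\re Z_k-F$ changes by at most $2^{-k}$. Over a run of
maximizing choices it decreases by at most $2^{-k}$, and over a run of
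minimizing choices it increases by at most $2^{-k}$. Hence
$|\re Z_k-F|\le3\cdot2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}(b)]
Fix a sample point at which Lemma~\ref{lem:succ} holds and $W$ is locally
$1/3$-H\"older. Constants may depend on this point, but not on the chain of
successors.

\emph{Step 1: separation of scales.} Let $x,x'$ be members or limits of chains,
and put $d=\|x-x'\|_\infty$. For $0<h\le1$,
\begin{equation}\label{sep}
|Z_l^h[x]-Z_l[x]|\le\frac{Ch^{1/3}}{r_l},\qquad
|Z_l^h[x]|\le\frac{C\sqrt{\tau_l}}h,\qquad
|Z_l^h[x]-Z_l^h[x']|\le\frac{Cd}{r_lh}.
\end{equation}
The first follows by integration by parts, and the others from
$|\dot W^h|\le C/h$. Use the third bound for $h\ge d^{3/4}$, and the first to
pass from smaller $h$ to $h=d^{3/4}$. This gives
$|Z_l^h[x]-Z_l^h[x']|\le Cd^{1/4}/r_l$ for all $0\le h\le1$. So if $x'$ is a
later member or the limit of a chain through $x_k$, then \eqref{scales} gives
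\begin{equation}\label{stable}
\sum_{l\le k}\,\sup_{0\le h\le1}|Z_l^h[x']-Z_l^h[x_k]|
\le Cr_{k+1}^{1/4}/r_k=O(2^{-k}).
\end{equation}

\emph{Step 2: construction of the curves.} We build two chains. The first uses
type (T1) at every large odd level, and the second uses type (T2). In both, the
even levels are used to remove the defect
\[
D_k=\dot x_k-\sum_{l\le k}\lambda_l\re Z_l[x_k].
\]
This function is continuous and vanishes at $t=0$. By \eqref{stable},
\[
D_k=D_{k-1}-\lambda_k\re Z_k[x_k]+O(2^{-k}).
\]
In particular $D_k=D_{k-1}+O(2^{-k})$ at large odd levels.

Suppose that the chain is built up to a large level $n$. Choose a Lipschitz $F$
with $F(0)=0$ and $\|F-D_n\|_\infty\le2^{-n}$. Choose $n'\ge n+2$ such that the
sum $S$ of $1/k$ over even $k\in(n,n']$ is at least $3\operatorname{Lip}F$. At
these even levels use type (T0) with target $F/S$. Then
\[
\|D_k\|_\infty\le\|D_n\|_\infty+O(2^{-n})\quad(n\le k\le n'),\qquad
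\|D_{n'}\|_\infty=O(2^{-n}).
\]
Repeating this gives $D_k\to0$ uniformly. By \eqref{stable}, the limit curve $x$
satisfies
\begin{equation}\label{series}
\dot x=\sum_l\lambda_l\re Z_l[x],
\end{equation}
with uniform convergence. Put $c=(x,\dot x,\dot x)$. It satisfies the
constraints, and $\ell(\eta)=\int_0^1\dot x\dot\eta\,dt$.

\emph{Step 3: two expansions.} Let $r_k^6<h\le r_{k-1}^6$, and expand
$\int_0^t\gamma'(x)\dot W^h=\sum_l\lambda_l\re Z_l^h[x]$. By \eqref{sep} and
\eqref{scales}, the terms with $l>k$ total $O(r_k)$. Replacing $Z_l^h$ by $Z_l$
for $l<k$ costs $O(r_{k-1})$. So \eqref{stable} and \eqref{series} give, as $h\to0$,
\begin{equation}\label{X1}
\int_0^t\gamma'(x)\dot W^h\,ds=\dot x(t)+\lambda_k\re Z_k^h[x_k](t)+o(1).
\end{equation}

Next let $r_k^6<|\epsilon|\le r_{k-1}^6$, and let $\eta$ range over a bounded
subset of $V$. The $l$th term of $\gamma$ contributes to
$(\Noi(x+\epsilon\eta)-\Noi(x))/\epsilon$ the amount
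\[
\lambda_l\re\int_0^1\frac{r_l}{\ii\epsilon}\big(e^{\ii\epsilon\eta/r_l}-1\big)\,dZ_l[x]
=-\lambda_l\re\int_0^1\dot\eta\,e^{\ii\epsilon\eta/r_l}Z_l[x]\,dt .
\]
Integrating by parts against $W$ instead shows that this is
$O(\sqrt{\tau_l}/|\epsilon|)$. So the terms with $l>k$ total $O(r_k)$. The
$Z_l[x]$ are uniformly bounded, so replacing the exponential by $1$ for $l<k$
costs $O(r_{k-1}^5)$. Therefore
\begin{equation}\label{X2}
\frac{\Noi(x+\epsilon\eta)-\Noi(x)}\epsilon
=-\ell(\eta)-\lambda_k\re\int_0^1\dot\eta\,e^{\ii\epsilon\eta/r_k}Z_k[x_k]\,dt+o(1).
\end{equation}
At even levels the terms containing $\lambda_k$ in \eqref{X1} and \eqref{X2} are
$O(1/k)$. Note also that $r_k$ and $\tau_k$ both lie in $(r_k^6,r_{k-1}^6]$.

\emph{Step 4: conclusion.} For the first chain, \eqref{X1} and (T1) show that
$\int_0^t\gamma'(x)\dot W^h\to\dot x(t)$ uniformly. So $c$ is a solution. Take
$\eta=\sin\pi t$, the variation $(x+\epsilon\eta,\dot x,\dot x)$, and
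$\epsilon=r_k$ with $k$ odd. By \eqref{X2}, the difference quotient of $\Act$
tends to
\[
\int_0^1\dot\eta\sin(\eta)\,M\,dt=-\int_0^1(1-\cos\eta)\,dM<0 .
\]
So $c$ is not critical.

For the second chain, $\lambda_kZ_k[x_k]\to0$ uniformly. By \eqref{X2}, $c$ is
critical. But by \eqref{X1} and (T2), with the same $\eta$ and along odd $k$,
\[
\ell(\eta)+\Lambda_{\tau_k}(\eta)\longrightarrow\frac14\int_0^1\eta\,dM>0 .
\]
So $c$ is not a solution.
\end{proof}

\section{Adapted Curves and Semimartingale Noise}\label{sec:adapted}

The curves just constructed are chosen with knowledge of the whole noise path.
Along an adapted curve much less regularity is needed, even though the
variations may still anticipate.

Let $W$ be an $\R^m$-valued c\`adl\`ag semimartingale on $[a,b]$, on a filtered
probability space satisfying the usual conditions. Let $c=(q,v,p)$ be a random
element of path space with $q$ adapted. We say that $c$ is an {\bfi It\^o
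solution} at a sample point if there the constraints hold and the momentum
equation holds in It\^o form. The latter means that
\[
p-\int\frac{\partial\Lag}{\partial q}\,dt-\int\frac{\partial\gamma}{\partial q}\,dW
\]
is a.e.\ constant on each time interval that $q$ maps into a chart. Put
\begin{equation}\label{ito}
\Lambda(\eta)=-\int_a^b\Big(\int_a^tD\gamma(q)\,dW\Big)\dot\eta(t)\,dt,\qquad\eta\in V.
\end{equation}
By integration by parts and the du Bois-Reymond lemma, the momentum equation is
a.s.\ equivalent to $\ell+\Lambda=0$ on $V$.

\begin{theorem}[\textbf{HP Principle for Adapted Curves}]\label{thm:adapted}
Let $W$ and $c$ be as above.
\begin{enumerate}
\item[(a)] For any system, almost surely, if $c$ is critical then it is an It\^o
solution. Moreover, there is a deterministic sequence $h_n\downarrow0$ such
that, almost surely, $c$ is an It\^o solution if and only if
$(\Act(c_\epsilon)-\Act(c))/\epsilon\to0$ along $\epsilon=\pm h_n$ for every
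variation.
\item[(b)] Suppose that the system is of class $C^{1,\rho}$, where
\begin{equation}\label{loglog}
\rho(r)^2\log\log(1/r)\to0\qquad(r\to0).
\end{equation}
Then almost surely $c$ is critical if and only if it is an It\^o solution.
\item[(c)] If \eqref{loglog} fails, there is a system of class $C^{1,\rho}$ with
Wiener noise that has a deterministic It\^o solution which is almost surely not
critical.
\end{enumerate}
\end{theorem}

For Wiener noise and systems of class $C^{1,1/2}$, Theorems~\ref{thm:wiener}
and~\ref{thm:adapted} show that the two notions of solution agree a.s.\ on
adapted curves.

We use two published estimates. First, a locally square-integrable martingale
$U$ with $U_a=0$ satisfies
\begin{equation}\label{expineq}
\Prob\big(|U_b|\ge x,\ [U]_b+\langle U\rangle_b\le y\big)\le2e^{-x^2/(2y)};
\end{equation}
see \citet{BJY} and \citet{DZ}.

Second, let $\mathcal B$ be the unit ball of $V$ with the uniform metric. It is
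compact, and it can be covered by $e^{C/\delta}$ balls of radius $\delta\le1$.
Its entropy integral is therefore finite. Suppose that a process $Y$ indexed by
$\mathcal B$ satisfies
$\Prob(|Y_\eta-Y_{\eta'}|>x\sigma\|\eta-\eta'\|_\infty)\le2e^{-x^2/2}$ for all
$x>0$. Then Dudley's theorem \citep[Chapter~11]{LT} gives a continuous version,
for which
\begin{equation}\label{dudley}
\Prob\Big(\sup_{\mathcal B}|Y_\eta-Y_0|>C\sigma(1+x)\Big)\le2e^{-x^2}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $X$ be a real semimartingale and $z$ a continuous adapted process in $\R^d$.
Let $f(z,u)$ and $D_uf(z,u)$ be continuous on $\R^d\times\R^N$. Then
$\mathcal I(\eta)=\int_a^bf(z,\eta)\,dX$ has a version that is continuous on
$\mathcal B$, and
\[
S(h)=\sup_{\eta\in\mathcal B}\Big|\frac{\mathcal I(h\eta)-\mathcal I(0)}h
-\int_a^bD_uf(z,0)\eta\,dX\Big|\longrightarrow0
\]
in probability. The last integral is defined by parts, as in \eqref{ito}. The
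convergence is almost sure if $X$ has finite variation. It is also almost sure
if $D_uf(z,\cdot)$ has modulus $C\rho$, locally uniformly, with $\rho$
satisfying \eqref{loglog}.
\end{lemma}

\begin{proof}
If $X$ has finite variation, the claims follow pathwise from uniform continuity
of $D_uf$ on compact sets. Every semimartingale is the sum of such a process and
a local martingale with bounded jumps, so we may assume that $X$ is the latter.
By stopping, we may also assume that $z$ stays in a compact set while $X$ moves,
and that $[X]_b+\langle X\rangle_b$ is bounded by a constant.

By \eqref{expineq}, $\mathcal I$ satisfies the hypothesis of Dudley's theorem.
So it has a continuous version. Let $\rho$ be a modulus for $D_uf(z,\cdot)$,
uniform over the compact set. The function
\[
u\mapsto h^{-1}\big(f(z,hu)-f(z,0)\big)-D_uf(z,0)u
\]
vanishes at $0$ and is $\rho(h)$-Lipschitz on $|u|\le1$. So \eqref{expineq} and
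\eqref{dudley} give
\[
\Prob\big(S(h)>C\rho(h)(1+x)\big)\le2e^{-x^2}.
\]
This proves convergence in probability. Taking $h=2^{-k}$ and
$x=\sqrt{2\log k}$ shows that a.s.\ $S(2^{-k})=O(\rho(2^{-k})\sqrt{\log k})$,
which tends to $0$ under \eqref{loglog}. Finally, $hS(h)$ is nondecreasing, so
$S(h)\le2S(2^{-k})$ for $2^{-k-1}\le h\le2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapted}]
For each deterministic $\eta$, the product formula shows that $\Noi(q+\eta)$ is
a.s.\ the It\^o integral $\int\gamma(q+\eta)\,dW$. It is also continuous on
$\mathcal B$, since uniform convergence with bounded derivatives implies weak-$*$
convergence of the derivatives. So it is the version given by
Lemma~\ref{lem:chain} for $f(z,u)=\gamma(z+u)$, summed over $i$.

Take $\Lambda_h=\Lambda$ in \eqref{star}. The supremum of $|E_h|$ over the ball
of radius $R$ is then $RS(Rh)$. Under \eqref{loglog} this tends to $0$ a.s., and
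Lemma~\ref{lem:red} gives (b). In general, choose $h_n$ so that $S(Rh_n)\to0$
a.s.\ for every integer $R$. The sequential form of Lemma~\ref{lem:red} gives (a).

For (c), apply Lemma~\ref{lem:strips} on $[-1,2]$ with $r_k=4^{-k}$, $k\ge1$, and
\[
g_k(t)=1_{[0,1]}(t)\,\sin^4(\pi t)\,\sin(2\pi4^kt).
\]
Since $\sin^8(\pi t)$ has only the frequencies $0,\dots,4$, the $g_k$ are
orthogonal in $L^2$ and have equal norms. So the $\xi_k=\int g_k\,dW$ are
independent centered Gaussians with the same positive variance.

If \eqref{loglog} fails, there is $\delta>0$ with $\rho(r_n)^2\log n\ge\delta$
for infinitely many $n$. Choose $\theta>0$ small. For all large such $n$ and all
$k\le n$,
\[
\Prob\big(\rho(r_k)|\xi_k|>\theta\big)
\ge\Prob\big(|\xi_1|>\theta\sqrt{(\log n)/\delta}\big)\ge n^{-1/2}.
\]
Hence the sum of these probabilities over $k$ diverges. By the second
Borel--Cantelli lemma, the difference quotients $\rho(r_k)\xi_k$ a.s.\ do not
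tend to $0$. The curve is an It\^o solution because $D\gamma$ vanishes along it.
\end{proof}

\section{Momentum-Dependent Noise}\label{sec:ham}

Let $P\subset\R^N$ be a closed submanifold with a smooth one-form $\Theta$. Let
$X_0,\dots,X_m$ be continuous semimartingales. Let $H_i\in C^2(P)$, where $C^1$
suffices if $X_i$ has finite variation. For a continuous semimartingale $z$ in
$P$ consider the action
\[
\mathfrak A(z)=\int_a^b\Theta\circ dz-\sum_i\int_a^bH_i(z)\circ dX_i .
\]
For $f\in C^1$ we use the convention
$\int f(z)\circ dX=\int f(z)\,dX+\frac12\int Df(z)\,d[z,X]$. Hamilton's
equations state that, for every smooth vector field $Y$, the process
\[
R_Y(t)=\int_a^t\mathbf i_Y\mathbf d\Theta\circ dz-\sum_i\int_a^t(YH_i)(z)\circ dX_i
\]
vanishes identically.

For exact symplectic $P$ this is the setting of \citet{LO}. For
$P=TQ\oplus T^*Q$ with $\Theta=p\,dq$ and $H_0=\langle p,v\rangle-\Lag$, the
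choice $H_i=\langle p,V_i(q)\rangle-\gamma_i(q)$ gives the HP action with
transport noise considered by \citet{ST} and \citet{Sa}.

Fix a smooth map $\Phi:P\times\R^N\to P$ with $\Phi(x,0)=x$, such that the
fields $Y_j=\partial_{u_j}\Phi(\cdot,0)$ span every tangent space. One always
exists: project the coordinate fields of $\R^N$ to $P$, where they are bounded
and hence complete, and compose their flows. For $\eta\in V$, the semimartingale
$\Phi(z,\eta)$ has the same endpoints as $z$.

\begin{theorem}[\textbf{Sample-wise Hamilton Principle}]\label{thm:ham}
The map $\eta\mapsto\mathfrak A(\Phi(z,\eta))$ has a version that is continuous
on $\mathcal B$. Almost surely it is Fr\'echet differentiable at $0$ in the norm
of $V$, with derivative
\[
\eta\longmapsto-\sum_j\int_a^bR_{Y_j}(t)\,\dot\eta_j(t)\,dt .
\]
Up to a null set, this derivative vanishes exactly on the event that $z$ solves
Hamilton's equations on $[a,b]$.
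\end{theorem}

\begin{proof}
Write $\Phi^*\Theta=\alpha_u+\sum_j\beta_j(x,u)\,du_j$, where $\alpha_u$ is a
one-form on $P$. Then
\[
\mathfrak A(\Phi(z,\eta))=\int\alpha_\eta\circ dz
+\sum_j\int\beta_j(z,\eta)\dot\eta_j\,dt
-\sum_i\int H_i(\Phi(z,\eta))\circ dX_i .
\]
The middle term is pathwise continuous on $\mathcal B$ and Fr\'echet
differentiable. Extend the coefficients off $P$ and convert the other terms to
It\^o form. They become finitely many integrals $\int f(z,\eta)\,dX$. In each,
either $f$ is $C^2$, or $f$ is $C^1$ and $X$ has finite variation.
Lemma~\ref{lem:chain} gives the continuous version and almost sure Fr\'echet
differentiability. It also shows that we may differentiate under the integral sign.

At $u=0$ we have $\beta_j=\Theta(Y_j)$ and
$\partial_{u_j}\alpha_u=\mathbf i_{Y_j}\mathbf d\Theta+\mathbf d(\Theta(Y_j))$.
After an integration by parts, the exact form cancels the contribution of
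$\beta_j$. What remains is $\sum_j\int\eta_j\,dR_{Y_j}$, which is the stated
derivative.

By the du Bois-Reymond lemma, the derivative is zero exactly when every
$R_{Y_j}$ is constant, hence zero. Any smooth $Y$ can be written as
$\sum_jf_jY_j$ with smooth $f_j$. Then $R_Y=\sum_j\int f_j(z)\circ dR_{Y_j}$,
and this vanishes a.s.\ on the event that all the $R_{Y_j}$ do.
\end{proof}

\end{document}
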